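\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}

\def\CC{{\mathbb C}}
\def\FF{{\mathbb F}}
\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\EE{{\mathbb E}}
\def\NN{{\cal N}}
\def\la{\langle}
\def\ra{\rangle}

\title{Short vectors in the Barnes-Wall lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Scale the Barnes-Wall lattices to have minimum norm 1. We prove that a
vector of norm at most $R$ is a sum of at most $K(R)$ minimal vectors,
where $K(R)$ does not depend on the rank. More precisely, it is an almost
orthogonal sum of vectors from Barnes-Wall sublattices of bounded rank,
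each the fixed point sublattice of a group of commuting involutions. It
follows that the set of all nonzero Barnes-Wall norms is closed in the
real line, and that its limit points are exactly the sums of two of its
members. It also follows that the stabilizer rank of a lattice vector is
bounded in terms of its norm alone.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $\Lambda_n$ be the Barnes-Wall lattice \cite{BW} of rank $2^n$ over
the Gaussian integers, hence of rank $2^{n+1}$ over $\ZZ$, scaled to have
minimum norm 1. Its minimal vectors are well understood \cite{BE,Gr}. Up
to scalars they are the stabilizer states of quantum information theory
\cite{KlS}. We treat the problem of describing, uniformly in $n$, the
vectors of norm at most a given number $R$.

The corresponding problem for Reed-Muller codes was solved below twice
the minimum weight by Kasami and Tokura \cite{KT}, and below $5/2$ times
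the minimum weight in \cite{KTA}. For the lattices, Grigorescu and Peikert
\cite{GP} bound the number of points in balls of radius up to the minimum
distance. Kalra and Sinha \cite{KS} use the Barnes-Wall norm to measure how
far a state is from being a stabilizer state, and they bound it above in
terms of stabilizer rank. Sinha and Lovitz \cite{SL} bound the coefficients
needed to express a vector of given stabilizer rank. Both of these
articles start from a short decomposition. We know of no earlier result
which, for arbitrary $R$, produces a short decomposition from the norm.

Here are the main results. Stabilizer codes are defined in \ref{code}. If
$C$ is one of dimension $2^m$, then $\Lambda_n\cap C$ is isometric to
$\Lambda_m$.

\begin{thm}\label{main1}
There is an absolute constant $c$ with the following property. Let
$R\ge1$, $n\ge0$, and let $v\in\Lambda_n$ satisfy $|v|^2\le R$.

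(i) The vector $v$ is a sum of at most $\exp\exp\exp(cR^2)$ minimal
vectors.

(ii) For $0<\varepsilon\le1$, there are stabilizer codes $C_1,\dots,C_s$
and nonzero vectors $v_j\in\Lambda_n\cap C_j$ such that
$v=v_1+\dots+v_s$ and
$$s\le\sum_j|v_j|^2\le(1+\varepsilon)|v|^2,\qquad
\sum_j\log_2\dim C_j\le \exp\exp(cR^2)\cdot\log_2(2/\varepsilon).$$
\end{thm}

The analogue of (i) for Reed-Muller codes is false. The word
$x_1x_2+\dots+x_{2k-1}x_{2k}$ of $RM(2,n)$ has less than twice the minimum
weight, but its alternating form has rank $2k$, so it is not a sum of fewer
than $k$ words of minimum weight.

\begin{coro}\label{orbits}
For $R<2$, the number of orbits of the isometry group of $\Lambda_n$ on
vectors of norm at most $R$ is bounded independently of $n$.
\end{coro}

\begin{thm}\label{main2}
Let $\NN:=\{|v|^2 : 0\ne v\in\Lambda_n,\ n\ge0\}$, and let $\NN_j$ be the
set of sums of $j$ members of $\NN$. Then $\NN$ is a closed, nowhere dense
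subset of $\RR$. For each $j\ge1$, the set of limit points of $\NN_j$ is
$\NN_{j+1}$. In particular, the least member of the $j$-th derived set of
$\NN$ is $j+1$.
\end{thm}

The proof of \ref{main1} passes through a rigidity statement in which the
norm is unrestricted.

\begin{thm}\label{main3}
If $v\in\Lambda_n$ is within distance $1/20$ of the complex span of $k$
stabilizer states, then $v$ is a sum of at most $2^{15k^2+1}|v|^2$ minimal
vectors.
\end{thm}

Our bound in \ref{main1}(i) is very large. We do not decide whether a
polynomial in $R$ suffices; see \ref{open}.

The argument has three steps. In Section \ref{sec:overlap} we show that a
short vector correlates with a stabilizer state. Otherwise its pairing
with a random quadratic sign pattern would have almost Gaussian moments,
which is impossible for an integer valued variable of small variance. In
Section \ref{sec:approx} we descend to eigenlattices of involutions and
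obtain an approximate decomposition. In Section \ref{sec:exact} the same
descent isolates each term of the decomposition and shows that it can be
rounded to the lattice without error.

Several ingredients come from earlier work. That the eigenlattices of
these involutions are again Barnes-Wall lattices is part of the theory in
\cite{Gr}. Projecting by a random element of a stabilizer group, and
merging nearby codes, are techniques of Sinha and Lovitz \cite{SL}; we
combine them with the discreteness of the lattice. The role of self-dual
codes in Clifford averages is known from \cite{NRS,GNW}. The one deep
result which we quote is the inverse theorem \ref{inverse}.

\section{Notation and terminology}

\begin{center}
\begin{tabular}{ll}
$N$, $\theta$ & $2^n$, $1+i$\\
$H_n$ & $(\CC^2)^{\otimes n}$, with orthonormal basis $e_x$, $x\in\FF_2^n$\\
$v(x)$ & the coefficient of $e_x$ in $v$\\
length, norm of $v$ & $|v|$, $|v|^2=\la v,v\ra$\\
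$\Lambda_n$, $G_n$ & the lattice and its Clifford group;
  \ref{lattice}, \ref{group}\\
$S(C)$, $\Pi_C$, $m(C)$ & data of a stabilizer code; \ref{code}\\
$A_P$ & $\theta^{-1}(1-P)$; \ref{descent}\\
$r(C,C')$ & the separation of two codes; \ref{sep}\\
$\|v\|_*$ & the least coefficient sum; \ref{star}\\
stabilizer rank of $v$ & the least number of stabilizer states\\
 & whose complex span contains $v$
\end{tabular}
\end{center}

\noindent{\bf Conventions.} Operators act on the left. The symbol $\EE$
denotes an average, uniform unless otherwise stated. For a function $f$
on a finite set, $\|f\|_p:=(\EE|f|^p)^{1/p}$. For $f$ on $\FF_2^n$, the
Gowers norm is given by
$\|f\|_{U^3}^8:=\EE_{x,a,b,c}\,\Delta_a\Delta_b\Delta_cf(x)$, where
$\Delta_af(x):=f(x+a)\overline{f(x)}$. Implied constants are absolute.

\section{Preliminaries}

\subsection{The lattices and their involutions}

\begin{de}\label{lattice}
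Put $\beta:=\theta^{-1}(e_0+e_1)$, $\Lambda_1:=\ZZ[i]e_0+\ZZ[i]\beta$ and
$\Lambda_n:=\Lambda_1^{\otimes n}$, with $\Lambda_0:=\ZZ[i]$. This is the
usual Gaussian model of the Barnes-Wall lattices \cite{Fo,NRS}.
Equivalently,
\begin{equation}\label{rec}
\Lambda_n=\{\theta^{-1}(u\otimes e_0+u'\otimes e_1):
u,u'\in\Lambda_{n-1},\ u-u'\in\theta\Lambda_{n-1}\}.
\end{equation}
By induction from (\ref{rec}), nonzero vectors have length at least 1 and
all coordinates lie in $\theta^{-n}\ZZ[i]$.
\end{de}

\begin{nota}\label{group}
The {\it Pauli group} is generated by the scalar $i$ and the maps
$e_x\mapsto(-1)^{b\cdot x}e_{x+a}$. Any two of its elements commute or
anticommute, and this makes its quotient by the scalars a symplectic space
$\FF_2^{2n}$. The group $G_n$ is generated by $i$, by the matrices
$${\rm diag}(1,i)\quad\hbox{and}\quad
h:=\theta^{-1}\begin{pmatrix}1&1\\1&-1\end{pmatrix}$$
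acting on any one tensor factor, and by ${\rm diag}(1,1,1,-1)$ acting on
any two.

The group $G_n$ normalizes the Pauli group and preserves $\Lambda_n$. For
the one-factor generators, the latter is seen from (\ref{rec}). The
two-factor generator fixes three basis vectors of $\Lambda_2$ and sends
$\beta\otimes\beta$ to $\beta\otimes\beta+ie_1\otimes e_1$. Note that $G_n$
contains $D_Q:e_x\mapsto(-1)^{Q(x)}e_x$ for every polynomial $Q$ of degree
at most 2.
\end{nota}

\begin{de}\label{code}
Let $S$ be an abelian subgroup of the Pauli group which does not contain
$-1$. Its elements are Hermitian and have square 1. Its fixed space $C$ is
a {\it stabilizer code}, or just a {\it code}. We write $S=S(C)$ and
$\dim C=N/|S|=2^{m(C)}$. The orthogonal projection to $C$ is
$\Pi_C=\EE_{P\in S}P$. A {\it stabilizer state} is a unit vector $\phi$
which spans a code; we write $S(\phi)$ for the group.
\end{de}

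\begin{rem}\label{standard}
We use three standard facts \cite{Go,AG}.

(i) A code $C$ is the image under $G_n$ of
$H_m\otimes e_0^{\otimes(n-m)}$, where $m=m(C)$. By (\ref{rec}),
$\Lambda_n\cap C$ is therefore isometric to $\Lambda_m$.

(ii) The joint eigenvectors of $S(\phi)$ form an orthonormal basis of
stabilizer states.

(iii) If $u\otimes e_0+u'\otimes e_1$ is a stabilizer state, then $u$ is a
scalar multiple of a stabilizer state.
\end{rem}

\begin{lem}\label{descent}
For a Hermitian element $P$ of the Pauli group, let
$A_P:=\theta^{-1}(1-P)$.

(i) We have $A_P\Lambda_n\subseteq\Lambda_n$.

(ii) For $v\in H_n$, $|A_Pv|^2=|v|^2-\la v,Pv\ra\le2|v|^2$.

(iii) Suppose that $P'$ is a Hermitian element which anticommutes with $P$.
Then $U:=A_P-A_{P'}$ is an isometry of $\Lambda_n$, and $A_P$ agrees with
$U$ on the fixed space of $P'$.
\end{lem}
\begin{proof}
(i) This is clear for $P=\pm1$. Otherwise we may conjugate by $G_n$ and
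assume that $P$ is ${\rm diag}(1,-1)$ on the last factor. Then $A_P$ sends
the vector in (\ref{rec}) to $-iu'\otimes e_1\in\Lambda_n$.

(ii) We have $A_P^*A_P=1-P$.

(iii) Since $(P'-P)^2=2$, the map $U=\theta^{-1}(P'-P)$ is unitary. It maps
$\Lambda_n$ into itself by (i), hence onto itself. Finally, $A_{P'}$
vanishes on the fixed space of $P'$.
\end{proof}

\begin{lem}\label{small}
A vector $v\in\Lambda_m$ is a sum of at most $2^{(3m+1)/2}|v|$ minimal
vectors.
\end{lem}
\begin{proof}
The $2^m$ tensor products of $e_0$ and $\beta$ are minimal vectors and form
a basis. The dual basis vectors have length $2^{m/2}$. So each coefficient
$a+bi$ of $v$ satisfies $|a|+|b|\le2^{(m+1)/2}|v|$.
\end{proof}

\subsection{Separated codes}

\begin{de}\label{sep}
The {\it separation} $r(C,C')$ is the rank of the commutator pairing
$S(C)\times S(C')\to\FF_2$. Thus the centralizer of $S(C')$ in $S(C)$ has
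index $2^{r(C,C')}$. A family of codes is {\it $g$-separated} if any two
members have separation at least $g$.
\end{de}

\begin{lem}\label{orth}
Let $C_1,\dots,C_s$ be $g$-separated and let $u_j\in C_j$. Then
$$\Bigl|\,\bigl|\textstyle\sum_ju_j\bigr|^2-\sum_j|u_j|^2\Bigr|
\le s\,2^{-g/2}\sum_j|u_j|^2.$$
\end{lem}
\begin{proof}
If $P$ does not centralize $S(C')$, then $\Pi_{C'}P\Pi_{C'}=0$. Averaging
over $P\in S(C)$ shows that $\Pi_{C'}\Pi_C\Pi_{C'}$ has operator norm at
most $2^{-r(C,C')}$. Hence $|\la u_j,u_l\ra|\le2^{-g/2}|u_j||u_l|$ for
$j\ne l$. Now sum over $j$ and $l$.
\end{proof}

The next lemma is a form of the merging step in \cite{SL}.

\begin{lem}\label{merge}
Any two codes $C,C'$ lie in a code $C''$ with
$$m(C'')\le m(C)+m(C')+r(C,C')+1.$$
Consequently, for any $k$ stabilizer states and any integer $g\ge1$, there
is a $g$-separated family $C_1,\dots,C_s$ with $s\le k$ and
$\sum_jm(C_j)\le kg$, such that each of the states lies in some $C_j$.
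\end{lem}
\begin{proof}
Write $m,m',r$ for the three numbers on the right, and $W,W'$ for the
images of $S(C),S(C')$ in $\FF_2^{2n}$. The space $W\cap W'^\perp$ has
dimension $n-m-r$. Its image in the $2m'$-dimensional symplectic space
$W'^\perp/W'$ is totally isotropic. So $\dim(W\cap W')\ge n-m-m'-r$. The
lifts of $W\cap W'$ to $S(C)$ and $S(C')$ differ by a sign character, so
they agree on a subgroup of index at most 2. Take for $C''$ the fixed space
of $S(C)\cap S(C')$.

For the second statement, begin with the $k$ lines and merge any two codes
of separation less than $g$, as long as this is possible. There are fewer
than $k$ mergers, and each raises $\sum_jm(C_j)$ by at most $g$.
\end{proof}

\section{Correlation with a stabilizer state}\label{sec:overlap}

We quote the following inverse theorem \cite{ABD,BDH,MT}. Its proof rests
on the polynomial Freiman-Ruzsa theorem \cite{GGMT}.

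\begin{thm}\label{inverse}
There are absolute constants $c_1,c_2>0$ as follows. Let $\psi\in H_n$ be
a unit vector and let $F(x):=\sqrt N\,\psi(x)$. Then some stabilizer state
$\phi$ satisfies $|\la\phi,\psi\ra|\ge c_1\|F\|_{U^3}^{c_2}$.
\end{thm}

\subsection{Moments of quadratic sums}

\begin{nota}\label{moments}
For a function $f$ on $\FF_2^n$, define the random variable
$$X_f:=N^{-1/2}\sum_xf(x)(-1)^{Q(x)},$$
where $Q$ is a uniformly random polynomial of degree at most 2.

Let $t$ be even. View a tuple $(x_1,\dots,x_t)$ of points of $\FF_2^n$ as
an $n\times t$ matrix. For a binary linear code $B$ of length $t$ which
contains the all-ones word, let $T_B(f)$ be the average of
$f(x_1)\cdots f(x_t)$ over the $N^{\dim B}$ tuples whose rows lie in $B$.
In this average each $x_j$ is uniformly distributed.

There are at most $2^{t^2}$ self-dual binary codes of length $t$. Call one
a {\it pairing} if it is spanned by words of weight 2. There are
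$(t-1)!!$ pairings. In a self-dual code, the complement of an information
set is an information set.
\end{nota}

\begin{lem}\label{neumann}
Let $B$ be self-dual of length $t$ and not a pairing, and let $f$ be real.
Then $|T_B(f)|\le\|f\|_{U^3}\|f\|_{8t}^{t-1}$.
\end{lem}
\begin{proof}
This is a generalized von Neumann inequality in the style of \cite{GT}.
The words of weight 2 in $B$ have disjoint supports, so some coordinate
$j_0$ lies in none of them. Choose an information set $I$ containing
$j_0$, and let $J$ be its complement. On $B$, the coordinate $j_0$ is the
sum of the coordinates in some $J_0\subseteq J$. Then $\{j_0\}\cup J_0$
supports a word of $B^\perp=B$, so $J_0$ contains two distinct elements
$j_1,j_2$.

The sets $I_1:=I\setminus\{j_0\}$, $I_2:=J\setminus\{j_1\}$ and
$I_3:=\{j_1\}$ partition the coordinates other than $j_0$. For $l=1,2,3$
there is $b_l\in B$ which is 1 at $j_0$ and vanishes on $I_l$. Indeed, take
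$b_1$ to restrict on $I$ to the unit vector at $j_0$, and take $b_2,b_3$ to
restrict on $J$ to the unit vectors at $j_1,j_2$.

Add $\sum_ly_l\otimes b_l$ to the tuple $x$, where $y_1,y_2,y_3\in\FF_2^n$
are uniform. This preserves the distribution, so
$$T_B(f)=\EE_x\EE_y\,f(x_{j_0}+y_1+y_2+y_3)\,F_1F_2F_3,$$
where $F_l$, the product of the factors indexed by $I_l$, does not depend
on $y_l$. Fix $x$ and apply the Gowers-Cauchy-Schwarz inequality for box
norms \cite[Appendix B]{GT}. The box norm of the first factor is
$\|f\|_{U^3}$, and a box norm in three variables is at most the $L^8$ norm.
So the inner average is at most
$\|f\|_{U^3}\prod_l(\EE_y|F_l|^8)^{1/8}$ in absolute value. Average over
$x$ by H\"older's inequality. A second use of that inequality gives
$(\EE_{x,y}|F_l|^8)^{1/8}\le\|f\|_{8t}^{|I_l|}$.
\end{proof}

\begin{lem}\label{gauss}
Let $t\ge2$ be even.

(i) For complex $f$, $\EE|X_f|^t\le2^{t^2}\|f\|_2^t$.

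(ii) For real $f$,
$$\bigl|\EE X_f^t-(t-1)!!\,\|f\|_2^t\bigr|\le
2^{t^2}\|f\|_{U^3}\|f\|_{8t}^{t-1}+2^{2t^2}N^{-1}\|f\|_t^t.$$
\end{lem}
\begin{proof}
Expand the power and average over $Q$. A tuple survives exactly when
$\sum_jQ(x_j)=0$ for all $Q$. This means that its rows span a
self-orthogonal code, or equivalently that they lie in some self-dual
code.

(i) It follows that $\EE|X_f|^t\le\sum_BT_B(|f|)$, summed over self-dual
$B$. Splitting the coordinates into two information sets and using the
Cauchy-Schwarz inequality, we get $T_B(|f|)\le\|f\|_2^t$.

(ii) The sum $\sum_BT_B(f)$ differs from $\EE X_f^t$ only through tuples
which are counted more than once. The rows of such a tuple lie in
$B\cap B'$ for some $B\ne B'$, and $\dim(B\cap B')\le t/2-1$. The
difference is therefore at most
$$\sum_{B\ne B'}N^{-1}T_{B\cap B'}(|f|)\le2^{2t^2}N^{-1}\|f\|_t^t.$$
Each pairing contributes $\|f\|_2^t$ to $\sum_BT_B(f)$. For the other
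terms use \ref{neumann}.
\end{proof}

\subsection{The effect of integrality}

\begin{prop}\label{overlap}
For $R\ge1$ there is $\eta=\eta(R)\ge2^{-O(R^2)}$, independent of $n$, such
that every nonzero $v\in\Lambda_n$ of norm at most $R$ satisfies
$|\la\phi,v\ra|\ge\eta$ for some stabilizer state $\phi$.
\end{prop}
\begin{proof}
By \ref{standard}(iii), we may replace $v$ by $v\otimes e_0$, so we may
take $N$ as large as we please. We may also replace $v$ by any image under
$G_n$. Put $F:=\sqrt N\,v$, $T:=2\lceil100R\rceil$ and $p:=8T$. We have
\begin{equation}\label{coord}
\theta^n(h^{\otimes n}D_Qv)(b)=\sum_xv(x)(-1)^{Q(x)+b\cdot x}.
\end{equation}
For each $b$, the right side is distributed as $X_F$. By \ref{gauss}(i),
the average over $Q$ of $\|\sqrt N\,h^{\otimes n}D_Qv\|_p^p$ is at most
$2^{p^2}R^{p/2}$. After replacing $v$ by a suitable $h^{\otimes n}D_Qv$, we
may therefore assume that $\|F\|_p\le M:=2^p\sqrt R$.

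Let $f$ be the real part of $F$ and $\sigma:=\|f\|_2$. Multiplying $v$ by
$i$ if necessary, we have $1/2\le\sigma^2\le R$. The left side of
(\ref{coord}) is a Gaussian integer. So $X_f$, the real part of $X_F$,
takes only integer values.

Let $Z$ be a real Gaussian variable of mean 0 and variance $\sigma^2$. Let
$\delta$ be the largest value of $|\EE X_f^t-\EE Z^t|$ for even $t\le T$.
Define $q(x)$ to be the Taylor polynomial of $\cos2\pi x$ of degree $T-2$,
plus $(2\pi x)^T/T!$. For real $x$,
$$\cos2\pi x\le q(x)\le\cos2\pi x+2(2\pi x)^T/T!.$$
The absolute values of the coefficients of $q$ sum to at most $e^{2\pi}$.
Hence
$$1\le\EE q(X_f)\le\EE q(Z)+e^{2\pi}\delta\le
e^{-2\pi^2\sigma^2}+2\,\frac{(2\pi^2\sigma^2)^{T/2}}{(T/2)!}
+e^{2\pi}\delta.$$
The first two terms on the right total at most
$e^{-\pi^2}+2(e/5)^{100}<1/2$. So $\delta\ge e^{-2\pi}/2$.

On the other hand, \ref{gauss}(ii) gives
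$\delta\le2^{T^2}M^T\|f\|_{U^3}+2^{2T^2}M^T/N$. Since $M$ and $T$ depend
only on $R$ and $N$ is large, we obtain
$\|F\|_{U^3}\ge\|f\|_{U^3}\ge2^{-O(R^2)}$. Now apply \ref{inverse} to
$v/|v|$.
\end{proof}

\section{Approximate decompositions}\label{sec:approx}

\begin{nota}\label{star}
For $v\in H_n$, let $\|v\|_*$ be the least value of $\sum_j|c_j|$ over all
expressions $v=\sum_jc_j\phi_j$ with $c_j\in\CC$ and stabilizer states
$\phi_j$. It satisfies the triangle inequality. Its square is the
stabilizer extent of \cite{BBC}.
\end{nota}

\begin{prop}\label{extent}
If $v\in\Lambda_n$ has norm at most $R$, where $R\ge1$, then
$\|v\|_*\le\exp\exp(O(R^2))$.
\end{prop}
\begin{proof}
Let $\eta=\eta(R)$. Suppose that $v\ne0$ and take $\phi$ from
\ref{overlap}. As $P$ ranges over $S(\phi)$, the number $\la v,Pv\ra$ is at
most $R$ and has mean $|\la\phi,v\ra|^2\ge\eta^2$. So the set
$$Y:=\{P\in S(\phi):\la v,Pv\ra\ge\eta^2/2\}$$
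has at least $N\eta^2/(2R)$ members. With $E:=\EE_{P\in Y}P$ we have
\begin{equation}\label{split}
v=Ev+\theta\,\EE_{P\in Y}A_Pv.
\end{equation}
The Hermitian operator $E$ is diagonal in the basis of \ref{standard}(ii).
Distinct elements of $S(\phi)$ are orthogonal for the trace form, so
${\rm tr}\,E^2=N/|Y|\le2R/\eta^2$. Expanding $Ev$ in that basis and using
the Cauchy-Schwarz inequality, we get $\|Ev\|_*\le\sqrt2R/\eta$. By
\ref{descent}, each $A_Pv$ in (\ref{split}) is a lattice vector of norm at
most $|v|^2-\eta^2/2$.

Let $\mu_j$ be the largest value of $\|v\|_*$ for $v\in\Lambda_n$ of norm
at most $\min(R,j\eta^2/2)$. Then $\mu_0=0$ and
$\mu_j\le\sqrt2R/\eta+\sqrt2\,\mu_{j-1}$, whence
$\mu_j\le(4R/\eta)2^{j/2}$. Take $j=\lceil2R/\eta^2\rceil$.
\end{proof}

\begin{coro}\label{sample}
Such a vector $v$ is within distance $1/20$ of the span of
$k\le\exp\exp(O(R^2))$ stabilizer states.
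\end{coro}
\begin{proof}
We use Maurey's sampling argument, as in \cite{BBC}. Assume $v\ne0$. Write
$v=\sum_jc_j\phi_j$ with all $c_j\ne0$ and $\mu:=\sum_j|c_j|=\|v\|_*$. The
random vector which equals $\mu c_j|c_j|^{-1}\phi_j$ with probability
$|c_j|/\mu$ has mean $v$ and length $\mu$. The average of $k$ independent
samples has mean square distance at most $\mu^2/k$ from $v$. Take
$k=\lceil400\mu^2\rceil$.
\end{proof}

\section{Exact decompositions}\label{sec:exact}

\subsection{Deleting terms}

We show that terms may be removed from a separated sum without leaving the
lattice. Each remaining term is moved only by an isometry of the lattice,
and the error hardly grows.

\begin{lem}\label{delete}
Let $C_1,\dots,C_s$ be $10k$-separated, where $1\le s\le k$. Suppose that
$$u_1+\dots+u_s+z\in\Lambda_n,\qquad u_j\in C_j,\quad z\in H_n.$$
Let $J\subseteq\{1,\dots,s\}$. Then there are isometries $U_j$ of
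$\Lambda_n$, for $j\in J$, and a vector $z'$ with $|z'|\le2|z|$, such that
$$\sum_{j\in J}U_ju_j+z'\in\Lambda_n.$$
Moreover, the $U_ju_j$ lie in the respective members of an $8k$-separated
family of codes.
\end{lem}
\begin{proof}
We delete the indices outside $J$ one at a time. Each deletion will lower
separations by at most 2, so the current codes are always $8k$-separated.
We describe one step, and keep the notation $C_j,u_j,z$ for the current
data.

Let $l$ be the index to be deleted. Call $P\in S(C_l)$ {\it admissible} if,
for each current index $j\ne l$, it anticommutes with some
$P_j\in S(C_j)$. The proportion of admissible elements is at least
$1-k2^{-8k}$. By \ref{descent}(ii),
$$\EE_{P\in S(C_l)}|A_Pz|^2=|z|^2-|\Pi_{C_l}z|^2\le|z|^2.$$
So we may choose an admissible $P$ with
$|A_Pz|^2\le(1-k2^{-8k})^{-1}|z|^2$.

Apply $A_P$ to the sum. The result lies in $\Lambda_n$, and $A_Pu_l=0$. For
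$j\ne l$, the vector $A_Pu_j$ is the image of $u_j$ under the isometry
$A_P-A_{P_j}$, by \ref{descent}(iii). It is fixed by $-P$ and by the
centralizer of $P$ in $S(C_j)$. These generate an abelian group, which does
not contain $-1$ because $\pm P\notin S(C_j)$. Its fixed space is the new
code $C_j$. The new group contains a subgroup of index 2 in the old one, so
each separation drops by at most 2.

There are at most $k$ steps, and $(1-k2^{-8k})^{-k}\le2$.
\end{proof}

\begin{prop}\label{round}
Suppose that $v\in\Lambda_n$ is within distance $1/20$ of the span of
$k\ge1$ stabilizer states, and let $g\ge10k$ be an integer. Then there are
$g$-separated codes $C_1,\dots,C_s$, with $s\le k$ and $\sum_jm(C_j)\le kg$,
such that $v\in\sum_j(\Lambda_n\cap C_j)$.
\end{prop}
\begin{proof}
Take the codes from \ref{merge}. Then $v=\sum_ju_j+z$ with $u_j\in C_j$ and
$|z|\le1/20$.

Apply \ref{delete} with $J=\{j\}$. It shows that $U_ju_j$, and hence $u_j$,
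is within $1/10$ of the lattice. Choose $v_j\in\Lambda_n$ so that
$d_j:=u_j-v_j$ has length at most $1/10$. For $P\in S(C_j)$, the lattice
vector $A_Pv_j=-A_Pd_j$ has length less than 1, so it is zero. Therefore
$v_j\in C_j$, and also $d_j\in C_j$.

It remains to prove that the lattice vector
$$w:=v-\sum_jv_j=\sum_jd_j+z$$
is zero. Suppose that $\sum_j|d_j|^2\ge1/4$. As each term is at most
$1/100$, there is a set $J$ with $0.25\le\sum_{j\in J}|d_j|^2\le0.26$.
Apply \ref{delete} to $w$ and $J$. Since $k2^{-4k}\le1/16$, \ref{orth}
shows that $\sum_{j\in J}U_jd_j$ has length between $0.48$ and $0.53$.
Adding $z'$, we get a lattice vector of length between $0.38$ and $0.63$,
which is impossible.

So $\sum_j|d_j|^2<1/4$. By \ref{orth}, $|w|<0.53+0.05<1$, and $w=0$.
\end{proof}

\subsection{The decomposition theorems}

\begin{proof}[Proof of \ref{main3}]
We may assume that $k\ge1$. Use \ref{round} with $g=10k$, and write
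$v=\sum_jv_j$ with nonzero $v_j\in\Lambda_n\cap C_j$. Then
$m(C_j)\le10k^2$. By \ref{orth},
$\sum_j|v_j|\le\sum_j|v_j|^2\le\frac{32}{31}|v|^2$. Now apply
\ref{standard}(i) and \ref{small} to each $v_j$.
\end{proof}

\begin{proof}[Proof of \ref{main1}]
Let $k$ be as in \ref{sample}. Part (i) follows from \ref{main3}. For (ii),
use \ref{round} with $g=\lceil10k\log_2(2/\varepsilon)\rceil$ and discard
the zero terms. We have $k2^{-g/2}\le\varepsilon/32$, so \ref{orth} gives
$\sum_j|v_j|^2\le(1+\varepsilon)|v|^2$. The bound on the dimensions is
$\sum_jm(C_j)\le kg$.
\end{proof}

\begin{proof}[Proof of \ref{orbits}]
We may assume that $R\ge1$. Choose $\varepsilon$ with
$(1+\varepsilon)R<2$. Then $s\le1$ in \ref{main1}(ii). By
\ref{standard}(i), $v$ is $G_n$-equivalent to a vector of
$\Lambda_m\otimes e_0^{\otimes(n-m)}$, with $m$ bounded in terms of $R$.
Each $\Lambda_m$ has finitely many vectors of norm at most $R$.
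\end{proof}

\begin{rem}\label{open}
Since minimal vectors are stabilizer states, \ref{main1}(i) bounds the
stabilizer rank of a lattice vector by a function of its norm. A polynomial
bound would have a further consequence. Let $\psi$ be a unit vector of
stabilizer rank $k$. Write $2k\psi$ as a combination of $k$ minimal vectors
and round the coefficients to $\ZZ[i]$ (compare \cite{KS}). This gives
$v\in\Lambda_n$ with $|v|\le3k$ and $|\la\psi,v\ra|\ge k$. If $v$ were a sum
of $k^{O(1)}$ minimal vectors, one of them would have inner product at
least $k^{-O(1)}$ with $\psi$. The best bound known to us is
$2^{-O(\sqrt{k\log(k+1)})}$ \cite{SL}, and our results do not improve it.
\end{rem}

\section{The set of norms}

\begin{lem}\label{sums}
If $a,b\in\NN$, then $a+b$ belongs to $\NN$ and is a limit of members of
$\NN$ from both sides.
\end{lem}
\begin{proof}
After tensoring with copies of $e_0$, take $u,w$ in the same $\Lambda_m$,
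of norms $a,b$. The vector $u\otimes e_0+w\otimes e_1\in\Lambda_{m+1}$ has
norm $a+b$. The Pauli group is irreducible and contains $i$, so after
moving $w$ by one of its elements we may assume that
$\rho:={\rm Re}\la u,w\ra\ne0$. Since $\theta^8=16$, the lattice vectors
$$u\otimes e_0^{\otimes8l}\pm w\otimes\beta^{\otimes8l}$$
have norms $a+b\pm2\rho\,16^{-l}$.
\end{proof}

\begin{lem}\label{limits}
Every limit point of $\NN$ belongs to $\NN_2$.
\end{lem}
\begin{proof}
Let $v^{(1)},v^{(2)},\dots$ be nonzero vectors from any of the lattices,
with distinct norms which converge to $a$. By \ref{main1}(ii) with
$\varepsilon=1$, we may write $v^{(\nu)}=\sum_{j=1}^sv_j^{(\nu)}$, where the
$v_j^{(\nu)}$ are nonzero lattice vectors in codes $C_j^{(\nu)}$ of bounded
dimension. We pass to subsequences freely, so $s$ may be taken constant.

Suppose that the separation of some pair of these codes stays bounded along
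a subsequence. Merge the two codes by \ref{merge} and add the two vectors,
dropping the sum if it is zero. The dimensions remain bounded and $s$
decreases. We may therefore assume that all separations tend to infinity.

By \ref{orth}, $\sum_j|v_j^{(\nu)}|^2\to a$. By \ref{standard}(i), each
$|v_j^{(\nu)}|^2$ takes only finitely many values, so we may assume it to
be a constant $a_j\in\NN$. Then $a=a_1+\dots+a_s$. The norms of the
$v^{(\nu)}$ are distinct, so $s\ge2$. As $\NN$ is closed under addition,
$a\in\NN_2$.
\end{proof}

\begin{proof}[Proof of \ref{main2}]
By \ref{sums} and \ref{limits}, the set of limit points of $\NN$ is
$\NN_2\subseteq\NN$. So $\NN$ is closed. Being countable, it is nowhere
dense.

Consider a convergent sequence of distinct members of $\NN_j$. The $j$
summands are bounded, so along a subsequence each converges to a member of
$\NN$. At least one of them is not eventually constant, and its limit lies
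in $\NN_2$. Hence the limit of the sequence lies in $\NN_{j+1}$. Conversely,
each member of $\NN_{j+1}$ is a limit point of $\NN_j$, by \ref{sums}.
Finally, the least member of $\NN_{j+1}$ is $j+1$.
\end{proof}

\end{document}
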